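\documentclass[11pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main-theorem*}{Main Theorem}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cw}{\curlywedge}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\m}{\mathsf{m}}

\title{The domain and the range of the Dinh-Sibony Monge-Amp\`ere operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the existence of the Dinh-Sibony product of positive closed currents of arbitrary bi-degree. We deduce the exact domain of the Monge-Amp\`ere operator defined by density currents, and we identify the B\l ocki-Cegrell class inside it. We also show that every positive Radon measure lies in the range of this operator, and that density currents need not be unique when all Lelong numbers vanish.
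\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\C^n$, $n\ge2$, and put $\ddc=\frac i\pi\partial\bar\partial$. Bedford and Taylor \cite{BT} defined the measure $(\ddc u)^n$ for locally bounded plurisubharmonic (p.s.h.) functions. Cegrell \cite{Ce04} and B\l ocki \cite{Bl} then described the \emph{B\l ocki-Cegrell class} $\mathcal D(\Omega)$. It consists of the p.s.h.\ functions $u$ for which $(\ddc u^\ell)^n$ has one and the same limit along all sequences of smooth p.s.h.\ functions $u^\ell$ decreasing to $u$ on open subsets of $\Omega$.

Dinh and Sibony \cite{DS} introduced a different product, which applies to positive closed currents $T_1,\dots,T_m$ of any bi-degree. One dilates $T_1\otimes\cdots\otimes T_m$ in the directions normal to the diagonal. The cluster points of the dilated currents are called \textbf{density currents}. If the dilated currents converge to $\pi^*S$, where $\pi$ is the projection of the normal bundle, then $S$ is the \textbf{Dinh-Sibony product} $T_1\cw\cdots\cw T_m$.

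Extending \cite{KV}, Huynh, Kaufmann and Vu \cite{HKV} proved that $\ddc u_1\cw\cdots\cw\ddc u_m$ exists and equals the classical product when $u_j\in\mathcal D(\Omega)$. Existence is also known in the presence of continuous super-potentials \cite{DNV}, for currents of full mass intersection in K\"ahler classes \cite{Vu}, and under the integrability conditions of Nguy\^en \cite{Ng} and Ahn \cite{Ahn25}. These are sufficient conditions. Our aim is to find exactly when the product exists, and which values it takes.

Let $\mathcal A$ be the vector space of affine maps $g(x)=Ax+b$ of $\C^n$. Let $\Sigma$ be the set of probability measures on $\mathcal A$ which have a smooth compactly supported density and are invariant under the rotations $g\mapsto e^{it}g$. For $\sigma\in\Sigma$ and a positive closed current $T$, the form
$$T^{\sigma,\eps}:=\int_{\mathcal A}(\id+\eps g)^*T\,d\sigma(g)$$
is smooth, positive and closed. It is defined near any given compact subset of $\Omega$ when $\eps>0$ is small. Our main result follows from Theorems \ref{thm:criterion} and \ref{thm:BC} below.

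\begin{main-theorem*}
Let $T_1,\dots,T_m$ be positive closed currents on $\Omega$ whose bi-degrees add up to $(p,p)$, with $p\le n$.
\begin{enumerate}
\item The product $T_1\cw\cdots\cw T_m$ exists and equals $S$ if and only if
$$T_1^{\sigma,\eps}\wedge\cdots\wedge T_m^{\sigma,\eps}\longrightarrow S\quad\text{as }\eps\to0,\quad\text{for every }\sigma\in\Sigma.$$
\item Suppose that $T_j=\bigwedge_{i\in I_j}\ddc u_i$, where $u_1,\dots,u_p\in\mathcal D(\Omega)$ and $I_1,\dots,I_m$ is a partition of $\{1,\dots,p\}$. Then $T_1\cw\cdots\cw T_m=\ddc u_1\wedge\cdots\wedge\ddc u_p$.
\item A p.s.h.\ function $u$ belongs to $\mathcal D(\Omega)$ if and only if $(\ddc v)^{\cw n}$ exists for every p.s.h.\ function $v\ge u$ on every open subset of $\Omega$.
\end{enumerate}
\end{main-theorem*}

The main theorem of \cite{HKV} is the case of (2) in which each $I_j$ has one element, and (3) is a converse to it. Ahn proved the convergence of convolution regularizations under his integrability condition \cite{Ahn25}, and an associativity theorem under a continuity assumption on one factor \cite{Ahn26}. Part (1) has no integrability hypothesis, and in (2) all the potentials may be unbounded.

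For the Monge-Amp\`ere operator the criterion becomes explicit. Let $u_\eps$ be the standard regularization of $u$, for one fixed radial kernel. Let $E_c(u)$ be the set where the Lelong number of $u$ is at least $c$.

\begin{theorem}\label{thm:intro-domain}
Let $u$ be p.s.h.\ on $\Omega$. Then $(\ddc u)^{\cw n}$ exists if and only if $(\ddc u_\eps)^n$ converges and $(\eps^2\Delta u_\eps)^k(\ddc u_\eps)^{n-k}\to0$ for $1\le k\le n$.

The powers $(\ddc u)^{\cw m}$, $2\le m\le n$, all exist if and only if $E_c(u)$ is discrete for every $c>0$ and $(\ddc u_\eps)^m$ converges for $2\le m\le n$.
\end{theorem}

For the class $\mathcal D(\Omega)$, B\l ocki showed that a bound on the masses already forces convergence. One would like a similar statement here, namely that bounded masses and vanishing Lelong numbers imply the existence of the product. This is false, and the next result describes all that can happen. Measures are given the vague topology.

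\begin{theorem}\label{thm:range}
Let $\mathcal K$ be a non-empty compact connected set of positive Radon measures on $\Omega$. There is a p.s.h.\ function $u$ on $\C^n$, with zero Lelong number at every point, such that over $\Omega$ the dilations of $(\ddc u)^{\otimes n}$ have locally bounded mass and the density currents are exactly the $\pi^*\mu$ with $\mu\in\mathcal K$.

In particular, the equation $(\ddc u)^{\cw n}=\mu$ has a solution for every positive Radon measure $\mu$ on $\Omega$. Likewise, every probability measure on $\P^n$ equals $T^{\cw n}$ for some positive closed $(1,1)$-current $T$ of mass one with zero Lelong numbers.
\end{theorem}

The conditions on $\mathcal K$ are necessary, because the cluster set of a relatively compact continuous path is non-empty, compact and connected. On $\P^n$, solvability for non-pluripolar measures follows from \cite{GZ} and \cite{Vu}. We do not treat other compact manifolds.

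Theorem \ref{thm:range} is an analogue of Kiselman's theorem on non-unique tangents at a point \cite{Ki}. Qin \cite{Qin} recently prescribed the cluster set of $(\ddc u^\ell)^n$ for freely chosen sequences converging in $L^1_{loc}$, continuing the work of Cegrell \cite{Ce84} and Lelong \cite{Le}. Here the approximating family is dictated by $u$, so it has to be controlled at every scale. A Dirac mass with zero Lelong number occurs already for the classical operator, by the counterexample of Li and Xia to the zero-mass conjecture \cite{LX}.

Let us outline the proofs. The criterion is obtained by testing the dilated currents against averages of steep affine graphs, which detect every component involving the normal directions. For the B\l ocki-Cegrell class, we show that the classical product varies continuously when its factors are moved independently. For Theorem \ref{thm:range}, we carry mass along algebraic curves in small portions, by perturbations that are arbitrarily small in $L^1_{loc}$. The comparison principle controls the intermediate scales.

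\section{Preliminaries on density currents}\label{sec:prelim}

Positivity is meant in the strong sense. We refer to \cite{De} for the basic facts on positive currents and Lelong numbers. Put $\beta=\ddc|x|^2$ and let $dV$ be the Lebesgue volume form. Fix a smooth radial function $\chi\ge0$, supported in the closed unit ball, with $\chi(0)>0$ and $\int\chi\,dV=1$. We write $\chi_\eps=\eps^{-2n}\chi(\cdot/\eps)$ and $u_\eps=u*\chi_\eps$.

Let $T_1,\dots,T_m,T$ be positive closed currents on $\Omega$ of total bi-degree $(p,p)$, with $p\le n$. We identify the normal bundle of the diagonal of $\Omega^{m+1}$ with $\pi:\Omega\times(\C^n)^m\to\Omega$, with coordinates $(x,y^1,\dots,y^m)$. The dilation of $T_1\otimes\cdots\otimes T_m\otimes T$ by the factor $1/\eps$ is
\begin{equation}\label{eq:R}
R_\eps:=T_1(x+\eps y^1)\wedge\cdots\wedge T_m(x+\eps y^m)\wedge T(x),\qquad\eps\in\C^*.
\end{equation}
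This is the pull-back of the tensor product by a linear automorphism. It depends continuously on the currents, so the identities below need only be checked for smooth currents.

\begin{definition}
A \textbf{density current} of $(T_1,\dots,T_m,T)$ is a cluster point of $R_\eps$ as $\eps\to0$. The \textbf{Dinh-Sibony product} $T_1\cw\cdots\cw T_m\cw T$ exists and equals $S$ if $R_\eps\to\pi^*S$.
\end{definition}

These notions do not depend on the holomorphic coordinates \cite[Proposition 2.5]{KV}. Convergence of the whole family is the property established in \cite{HKV}. When the family is relatively compact, as it is on compact K\"ahler manifolds \cite{DS}, it amounts to saying that $\pi^*S$ is the only density current. Changing the argument of $\eps$ only rotates the fibers, which leaves $\pi^*S$ unchanged. We therefore take $\eps>0$.

The next lemma allows us to treat all the factors symmetrically by taking $T=1$.

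\begin{lemma}\label{lem:one}
Along any sequence $\eps\to0$, the dilations associated with $(T_1,\dots,T_m)$ converge if and only if those associated with $(T_1,\dots,T_m,1)$ do. One limit is $\pi^*S$ if and only if the other is.
\end{lemma}

\begin{proof}
The second family is obtained from the first by adding a dummy variable and pulling back by
$$(x,y)\mapsto(x+\eps y^m,\,y^1-y^m,\dots,y^{m-1}-y^m,\,y^m).$$
These linear automorphisms converge to an automorphism that preserves $x$.
\end{proof}

Let $R$ be a positive $(p,p)$-current on $\Omega\times(\C^n)^m$. For $\bk\in\{0,\dots,n\}^m$ with $|\bk|:=\sum k_j\le p$, put
$$\tau_\bk(R):=R\wedge\bigwedge_{j=1}^m\beta(y^j)^{n-k_j}\wedge\beta(x)^{n-p+|\bk|}.$$
The trace measure of $R$ is a combination of these measures with positive coefficients. The following is a local form of \cite[Lemma 3.4]{DS}.

\begin{lemma}\label{lem:horizontal}
A positive closed current $R$ has the form $\pi^*S$ if and only if $\tau_\bk(R)=0$ for all $\bk\ne0$.
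\end{lemma}

\begin{proof}
Necessity is clear. For the converse, write $R$ as a form with measure coefficients and replace each $dy$ by $t\,dy$, with $t>0$, leaving the coefficients unchanged. The result is positive, and its trace does not depend on $t$. Since the trace dominates all coefficients, letting $t\to\infty$ shows that $R$ has no term containing a $dy$ or a $d\bar y$. As $R$ is closed, its coefficients are then independent of $y$.
\end{proof}

\section{Dinh-Sibony product and regularized products}

In this section we prove the following criterion. With $T=1$, it gives part (1) of the Main Theorem.

\begin{theorem}\label{thm:criterion}
Let $T_1,\dots,T_m,T$ be as in Section \ref{sec:prelim}. The following are equivalent.
\begin{enumerate}
\item[(i)] The product $T_1\cw\cdots\cw T_m\cw T$ exists and equals $S$.
\item[(ii)] $T_1^{\sigma,\eps}\wedge\cdots\wedge T_m^{\sigma,\eps}\wedge T\to S$ for every $\sigma\in\Sigma$.
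\item[(iii)] $(T_1*\chi_\eps)\wedge\cdots\wedge(T_m*\chi_\eps)\wedge T\to S$, and $\tau_\bk(R_\eps)\to0$ for all $\bk\ne0$.
\end{enumerate}
\end{theorem}

We will write the regularized products as fiber integrals of $R_\eps$ against certain positive forms. We then show that these forms can be made very large in the direction of the base.

If $\sigma\in\Sigma$ has density $f(A,b)$, define on $\C^n\times\C^n$ the smooth positive $(n,n)$-form
$$K_\sigma(x,y):=\int[y=g(x)]\,d\sigma(g)=\int f(A,y-Ax)\,dV(y-Ax)\,dA.$$
Its support is proper over the first factor, and its integral on each fiber is $1$. The same holds for $K_\chi:=\chi(y)\,dV(y)$.

\begin{lemma}\label{lem:formula}
For every test form $\theta$ on $\Omega$ and small $\eps$,
\begin{equation}\label{eq:formula}
\Big\langle\bigwedge_jT_j^{\sigma,\eps}\wedge T,\theta\Big\rangle=\Big\langle R_\eps,\bigwedge_jK_\sigma(x,y^j)\wedge\theta(x)\Big\rangle.
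\end{equation}
The same identity holds with $T_j*\chi_\eps$ and $K_\chi$. If $R_\eps\to\pi^*S$ along a sequence, then both regularized products converge to $S$ along this sequence.
\end{lemma}

\begin{proof}
For smooth currents, the restriction of \eqref{eq:R} to the graph $\{y^j=g_j(x),\ 1\le j\le m\}$ is $\bigwedge_j(\id+\eps g_j)^*T_j\wedge T$. Averaging over the $g_j$ gives \eqref{eq:formula}, and constant maps $g_j$ give the identity for $\chi$. The last assertion holds because the fiber integrals are equal to $1$.
\end{proof}

\begin{lemma}\label{lem:steep}
For each $M>0$ there is $c>0$ with the following property. For all $x_0\in\C^n$ and $r>0$, there is $\sigma\in\Sigma$ such that
$$K_\sigma\ge c\,\big(r^{-2}\beta(x)+\beta(y)\big)^n\quad\text{on }\{|x-x_0|\le r,\ |y|\le M\}.$$
\end{lemma}

\begin{proof}
Suppose first that $x_0=0$ and $r=1$. Choose $\sigma$ with $f(0,b)>0$ for $|b|\le M$. Let $\alpha$ be a non-zero weakly positive $(n,n)$-form on $\C^{2n}$ with constant coefficients. Then $dV(y-Ax)\wedge\alpha$ is a non-negative polynomial in $(A,\bar A)$ times the volume form. This polynomial is not identically zero, because graphs are dense in the Grassmannian of $n$-planes. Hence it does not vanish on any open set.

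If $|y|\le M$, then $f(A,y-Ax)>0$ for $A$ near $0$, so $K_\sigma(x,y)\wedge\alpha>0$. By duality, $K_\sigma(x,y)$ lies in the interior of the cone of strongly positive forms, and compactness gives $c$.

In general, take the image of this measure under $g\mapsto g((\cdot-x_0)/r)$. It belongs to $\Sigma$, and its form is the pull-back of $K_\sigma$ by $(x,y)\mapsto((x-x_0)/r,y)$.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{thm:criterion}]
By Lemmas \ref{lem:horizontal} and \ref{lem:formula}, (i) implies (ii) and (iii). Conversely, it is enough to show that each of (ii) and (iii) implies
\begin{equation}\label{eq:goal}
\tau_0(R_\eps)\text{ is locally bounded, and }\tau_\bk(R_\eps)\to0\text{ for }\bk\ne0.
\end{equation}
Indeed, $(R_\eps)$ is then relatively compact. Each cluster point has the form $\pi^*S'$ by Lemma \ref{lem:horizontal}, and $S'=S$ by Lemma \ref{lem:formula}.

Assume (iii). The push-forward of $\prod_j\chi(y^j/M)\,\tau_0(R_\eps)$ by $\pi$ is a constant, depending on $M$, times the trace measure of $\bigwedge_j(T_j*\chi_{M\eps})\wedge T$. Since $\chi(0)>0$ and $M$ is arbitrary, \eqref{eq:goal} follows.

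Assume (ii). Fix $M$ and put $Y=\{\max_j|y^j|\le M\}$. Let $B(x_0,2r)\Subset\Omega$. Apply \eqref{eq:formula} with $\sigma$ given by Lemma \ref{lem:steep} and $\theta=h\beta^{n-p}$, where $0\le h\le1$ is supported in $B(x_0,2r)$ and equals $1$ on $B(x_0,r)$. Expanding the powers, we get for every $\bk$
$$\limsup_{\eps\to0}\tau_\bk(R_\eps)\big(B(x_0,r)\times Y\big)\le c^{-m}r^{2|\bk|}\int_{B(x_0,2r)}S\wedge\beta^{n-p}.$$
A compact set $Q\subset\Omega$ can be covered by finitely many balls of radius $r$ whose doubles have overlap bounded in terms of $n$ only. Summing over them gives $\limsup\tau_\bk(R_\eps)(Q\times Y)\le Cr^{2|\bk|}$, with $C$ independent of the small number $r$. Letting $r\to0$ proves \eqref{eq:goal}.
\end{proof}

As a first consequence, in \cite[Theorem 3.1]{HKV} the hypothesis on the proper subfamilies can be dropped.

\begin{corollary}
Let $T_j=\ddc u_j$. Assume that $\ddc u_1^\ell\wedge\cdots\wedge\ddc u_m^\ell\wedge T\to S$ on any open subset on which smooth p.s.h.\ functions $u_j^\ell$ decrease to $u_j$. Then $\ddc u_1\cw\cdots\cw\ddc u_m\cw T=S$.
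\end{corollary}

\begin{proof}
The form $T_j^{\sigma,\eps}$ has the smooth potential $\int u_j(x+\eps g(x))\,d\sigma(g)$. For fixed $x$, this is a radial subharmonic function of $\eps\in\C$ near $0$. So it decreases to $u_j(x)$ as $\eps\searrow0$, and (ii) holds.
\end{proof}

\section{The B\l ocki-Cegrell class and the domain of the Monge-Amp\`ere operator}

Let $u_1,\dots,u_p\in\mathcal D(\Omega)$, with $p\le n$. The current $\ddc u_1\wedge\cdots\wedge\ddc u_p$ is the common limit of the products along decreasing sequences of smooth p.s.h.\ functions \cite[Proposition 4.2]{HKV}. We first show that this convergence is uniform when the factors are moved.

The question is local. After a translation and a dilation, we may assume that the concentric balls $B_r$, $r\le5$, are relatively compact in $\Omega$. We may also assume that $u_i$ is the decreasing limit of smooth negative p.s.h.\ functions $u_i^\ell$ on $B_5$.

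\begin{proposition}\label{prop:moving}
Let $\theta$ be a test form supported in $B_{1/2}$. As $\ell\to\infty$, the functions
$$\Pi^\ell(g_1,\dots,g_p):=\big\langle\ddc(u_1^\ell\circ g_1)\wedge\cdots\wedge\ddc(u_p^\ell\circ g_p),\theta\big\rangle$$
converge uniformly for $g_1,\dots,g_p$ in a neighborhood of $\id$ in $\mathcal A$.
\end{proposition}

We use Cegrell's classes on a bounded hyperconvex domain \cite{Ce04}. Write $\m(v)=\int(\ddc v)^n$. The class $\mathcal E_0$ consists of the bounded p.s.h.\ functions with boundary value $0$ and $\m(v)<\infty$. The class $\mathcal F$ consists of the decreasing limits of sequences in $\mathcal E_0$ with bounded $\m$. We need the following known facts.
\begin{enumerate}
\item[(C1)] If $v_j\in\mathcal E_0$, then $(f,h)\mapsto-\int f\,\ddc h\wedge\ddc v_1\wedge\cdots\wedge\ddc v_{n-1}$ is a symmetric non-negative bilinear form on $\mathcal E_0-\mathcal E_0$.
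\item[(C2)] If $v_j\in\mathcal E_0$, then $\int\ddc v_1\wedge\cdots\wedge\ddc v_n\le\max_j\m(v_j)$. If $w\le v$ in $\mathcal F$, then $\m(v)\le\m(w)$.
\item[(C3)] If $U\Subset U'$ are hyperconvex and $v\in\mathcal F(U)$, there is $w\in\mathcal F(U')$ with $w\le v$ on $U$ and $\m(w)\le\m(v)$ \cite{CZ}.
\item[(C4)] Let $r<s<5$ and let $v$ be a smooth negative p.s.h.\ function near $\overline B_s$. Let $P_{r,s}v$ be the largest non-positive p.s.h.\ function on $B_s$ which is at most $v$ on $B_r$. Then $P_{r,s}v\in\mathcal E_0(B_s)$ and $P_{r,s}v=v$ on $B_r$. Moreover $\sup_\ell\m(P_{r,s}u_i^\ell)<\infty$; see \cite{Bl} and \cite[Lemma 4.4]{HKV}.
\end{enumerate}

The next lemma uses a standard iteration of the Cauchy-Schwarz inequality.

\begin{lemma}\label{lem:CS}
Let $(w^\ell)$ be a decreasing sequence in $\mathcal E_0(B_4)$ with $\m(w^\ell)\le L$. Then
$$I(v_1,\dots,v_{n-1}):=\int(w^\ell-w^k)\,\beta\wedge\ddc v_1\wedge\cdots\wedge\ddc v_{n-1}$$
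tends to $0$ as $\ell\to\infty$, uniformly for $k\ge\ell$ and $v_j\in\mathcal E_0(B_4)$ with $\m(v_j)\le L$.
\end{lemma}

\begin{proof}
Put $\rho=|x|^2-16$, $f=w^\ell-w^k\ge0$ and $\Theta=\beta\wedge\bigwedge_{j\ge2}\ddc v_j$. By (C1),
$$I(v_1,\dots,v_{n-1})^2\le\int-f\,\ddc f\wedge\Theta\cdot\int-v_1\,\ddc v_1\wedge\Theta.$$
The first factor is at most $I(w^k,v_2,\dots,v_{n-1})$. The second equals $\int-\rho\,(\ddc v_1)^2\wedge\bigwedge_{j\ge2}\ddc v_j$, which is at most $16L$ by (C2). Repeating this for each $v_j$ gives
$$I(v_1,\dots,v_{n-1})\le C\,I(w^k,\dots,w^k)^{2^{1-n}}.$$
Let $e_\ell=\int-\rho\,(\ddc w^\ell)^n\le16L$. By (C1),
$$e_k-e_\ell=\sum_{a=0}^{n-1}\int f\,\beta\wedge(\ddc w^k)^a\wedge(\ddc w^\ell)^{n-1-a}\ge I(w^k,\dots,w^k)\ge0.$$
So $(e_\ell)$ is increasing and bounded, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moving}]
Write $P=P_{1,4}$. We claim that $\m(P(u_i^\ell\circ g))$ is bounded uniformly in $\ell$, for $g$ near $\id$. For such $g$ we have $g(B_1)\subset B_2$ and $g^{-1}(B_3)\Subset B_4$. The function $(P_{2,3}u_i^\ell)\circ g$ belongs to $\mathcal E_0(g^{-1}B_3)$ and equals $u_i^\ell\circ g$ on $B_1$. By (C3) it has a minorant $w\in\mathcal F(B_4)$ with $\m(w)\le\m(P_{2,3}u_i^\ell)$. Since $w\le P(u_i^\ell\circ g)$, the claim follows from (C2) and (C4).

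Let $k\ge\ell$. Change one factor at a time in $\Pi^k-\Pi^\ell$, move its $\ddc$ onto $\theta$, and make the change of variables $g_i$ in the $i$-th term. We obtain
$$|\Pi^k-\Pi^\ell|\le C\sum_{i=1}^p\int_{B_1}(u_i^\ell-u_i^k)\,\beta^{n-p+1}\wedge\bigwedge_{j\ne i}\ddc\big(u_j^{\ell_{ij}}\circ g_j\circ g_i^{-1}\big),$$
where $\ell_{ij}\in\{k,\ell\}$. Replacing each function by its image under $P$ does not change these integrals. Lemma \ref{lem:CS} now applies to $w^\ell=Pu_i^\ell$, with $n-p$ of the functions $v_j$ equal to $\rho$. Hence $(\Pi^\ell)$ is uniformly Cauchy.
\end{proof}

\begin{theorem}\label{thm:BC}
Parts (2) and (3) of the Main Theorem hold. Moreover, if $u\notin\mathcal D(\Omega)$, then on some ball there is a p.s.h.\ function $v\ge u$ such that $n$ copies of $\ddc v$ have no density current.
\end{theorem}

\begin{proof}
The limit $\Pi$ in Proposition \ref{prop:moving} is continuous, and $\Pi(\id,\dots,\id)=\langle\bigwedge_i\ddc u_i,\theta\rangle$. Put $T_j^\ell=\bigwedge_{i\in I_j}\ddc u_i^\ell$, and let $j(i)$ be the index with $i\in I_{j(i)}$. For $\sigma\in\Sigma$ and small $\eps$, Fubini's theorem gives
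$$\Big\langle\bigwedge_j(T_j^\ell)^{\sigma,\eps},\theta\Big\rangle=\int\Pi^\ell\big(\id+\eps g_{j(1)},\dots,\id+\eps g_{j(p)}\big)\,d\sigma(g_1)\cdots d\sigma(g_m).$$
As $\ell\to\infty$, the forms $(T_j^\ell)^{\sigma,\eps}$ converge locally uniformly to $T_j^{\sigma,\eps}$. So the identity holds with $T_j$ and $\Pi$. Letting $\eps\to0$ and applying Theorem \ref{thm:criterion} proves (2).

If $u\in\mathcal D$ and $v\ge u$, then $v\in\mathcal D$ by \cite[Theorem 1.2]{Bl}. Thus $(\ddc v)^{\cw n}$ exists by (2).

Suppose that $u\notin\mathcal D(\Omega)$. By \cite[Theorem 1.1]{Bl}, on some ball there are smooth p.s.h.\ functions $u^\ell\searrow u$ whose Monge-Amp\`ere measures are not locally bounded. After passing to a subsequence, there is a test function $h\ge0$ with $\int h\,(\ddc u^\ell)^n\ge\ell\,2^{n\ell}$. The function $v=\sum_{\ell\ge1}2^{-\ell}u^\ell$ is p.s.h. It satisfies $v\ge u$ and $\ddc v\ge2^{-\ell}\ddc u^\ell$. Hence $\liminf_{\eps\to0}\int h\,(\ddc v_\eps)^n\ge\ell$ for every $\ell$. By Lemmas \ref{lem:formula} and \ref{lem:one}, no sequence of dilations converges.
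\end{proof}

We turn to the exact domain. Let $\nu(u,x,r)$ be the normalized mass of $\ddc u$ on $\overline B(x,r)$, which decreases to the Lelong number $\nu(u,x)$ as $r\searrow0$. It is upper semicontinuous in $(u,x)$, for the $L^1_{loc}$ topology on $u$, and
\begin{equation}\label{eq:lelong}
0\le\eps^2\Delta u_\eps(x)\le C\,\nu(u,x,\eps).
\end{equation}
For $2\le m\le n$, put
$$V^m_\eps(u):=\sum_{k=1}^m(\eps^2\Delta u_\eps)^k\,(\ddc u_\eps)^{m-k}\wedge\beta^{n-m+k}.$$
The following result contains Theorem \ref{thm:intro-domain}. The argument for (3) is that of \cite[Lemma 3.5]{HKV}; see also \cite{Vu}.

\begin{theorem}\label{thm:domain}
Let $u$ be p.s.h.\ on $\Omega$ and let $2\le m\le n$.
\begin{enumerate}
\item $(\ddc u)^{\cw m}$ exists if and only if $V^m_\eps(u)\to0$ and $(\ddc u_\eps)^m$ converges. More generally, suppose that $V^m_\eps(u)\to0$ and that $(\ddc u_\eps)^m$ has locally bounded mass. Then the dilations are relatively compact, and the density currents are exactly the pull-backs of the cluster points of $(\ddc u_\eps)^m$.
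\item If $(\ddc u)^{\cw m}$ exists, then $\dim E_c(u)\le n-m$ for all $c>0$.
\item If $\dim E_c(u)\le n-m$ for all $c>0$, and $(\ddc u_\eps)^k$ has locally bounded mass for all $k<m$, then $V^m_\eps(u)\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $T_j=\ddc u$ and $T=1$ in \eqref{eq:R}.

(1) Only the $j$-th factor of $R_\eps$ involves $dy^j$. So $\tau_\bk(R_\eps)=0$ unless $\bk\in\{0,1\}^m$. In that case the $j$-th factor contributes only its derivatives in $y^j$ if $k_j=1$, and only its derivatives in $x$ if $k_j=0$. With $k=|\bk|$, this gives
$$\pi_*\Big(\prod_j\chi(y^j)\,\tau_\bk(R_\eps)\Big)=c_\bk\,(\eps^2\Delta u_\eps)^k(\ddc u_\eps)^{m-k}\wedge\beta^{n-m+k},\qquad c_\bk>0.$$
Replacing $\chi(y^j)$ by $\chi(y^j/M)$ replaces $\eps$ by $M\eps$ on the right, up to a constant. Hence \eqref{eq:goal} holds if and only if $V^m_\eps(u)\to0$ and $(\ddc u_\eps)^m$ has locally bounded mass. We conclude by Lemmas \ref{lem:one}, \ref{lem:horizontal} and \ref{lem:formula}.

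(2) The trace measure of a tensor product is a constant times the product of the trace measures. So the tensor product has Lelong number at least $c_n\nu(u,x)^m$ at $(x,\dots,x)$, with $c_n>0$. Lelong numbers are invariant under biholomorphisms and upper semicontinuous under weak limits. The same bound therefore holds for $R_\eps$ and for its limit $\pi^*S$ at $(x,0)$. Thus $E_c(u)$ is contained in $\{\nu(S,\cdot)\ge c'\}$ for some $c'>0$. By Siu's theorem, this set is analytic of dimension at most $n-m$.

(3) Fix $1\le k\le m$ and a sequence $\eps\to0$ along which $(\ddc u_\eps)^{m-k}\to S'$. For a test function $h\ge0$ and small $r>0$, \eqref{eq:lelong} and upper semicontinuity give
$$\limsup\int h\,(\eps^2\Delta u_\eps)^k(\ddc u_\eps)^{m-k}\wedge\beta^{n-m+k}\le C\int h\,\nu(u,\cdot,r)^k\,S'\wedge\beta^{n-m+k}.$$
The positive closed current $S'$ has dimension greater than $n-m$, so it has no mass on the analytic sets $E_c(u)$. The right-hand side therefore tends to $0$ with $r$.
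\end{proof}

\section{The range of the Monge-Amp\`ere operator}

This section is devoted to Theorem \ref{thm:range}. The solution will be a limit of functions with finitely many poles, each obtained from the previous one by moving a small portion of the mass to a chosen point.

Let $\mathcal L_\gamma$ be the set of p.s.h.\ functions on $\C^n$ with $u\le\gamma\log^+|z|+O(1)$. Let $\omega$ be the Fubini-Study form of mass one. We have the standard bound
\begin{equation}\label{eq:mass}
\int_{\C^n}(\ddc u_\eps)^k\wedge\omega^{n-k}\le\gamma^k\qquad(u\in\mathcal L_\gamma,\ 0\le k\le n).
\end{equation}
Put $\mu_\eps(u)=(\ddc u_\eps)^n$, and $\mu_0(u)=(\ddc u)^n$ when $u$ has isolated singularities. For a finite signed measure on $\C^n$, set
$$\|\mu\|:=\sup\Big\{\Big|\int\theta\,d\mu\Big|:\ |\theta|+|d\theta|\le(1+|z|)^{-1}\Big\}.$$
This norm is bounded by the total variation. It induces the vague topology on any set of positive measures of bounded mass. Neighborhoods of p.s.h.\ functions are taken in $L^1_{loc}(\C^n)$. If $v\to u$, then $v_\eps\to u_\eps$ in $\mathcal C^2_{loc}$, uniformly for $\eps$ in a compact subset of $(0,1]$.

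\begin{definition}
Let $\gamma,D$ be positive integers. A \textbf{model of type $(\gamma,D)$} is a function
$$u=\frac1D\log\max_{1\le i\le n}|F_i|,$$
where the $F_i$ are polynomials of degree at most $d=\gamma D$ whose homogenizations of degree $d$ have exactly $d^n$ common zeros in $\P^n$, all simple and lying in $\C^n$.
\end{definition}

A generic $n$-tuple of polynomials of degree at most $d$ defines a model. A model belongs to $\mathcal L_\gamma$, and its Lelong numbers are at most $1/D$. The measure $\mu_0(u)$ gives mass $D^{-n}$ to each zero, and has total mass $\gamma^n$.

\begin{lemma}\label{lem:stable}
Fix $\gamma$ and $D$. Consider the $n$-tuples $G$ of polynomials of degree at most $\gamma D$ with finitely many common zeros in $\C^n$, and put $w^G=\frac1D\log\max|G_i|$. Then the map $(G,\eps)\mapsto\mu_\eps(w^G)$ is continuous for $\|\cdot\|$, where $\eps$ ranges over $[0,1]$.
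\end{lemma}

\begin{proof}
The map $G\mapsto w^G$ is continuous into $L^1_{loc}$, which settles the case $\eps>0$. If $(G',\eps)\to(G,0)$, then $v:=(w^{G'})_\eps$ tends to $w^G$ locally uniformly outside the zeros of $G$. Let $\theta$ be a test function which is constant near each of these zeros. Then $\int\theta\,(\ddc v)^n=\int v\,\ddc\theta\wedge(\ddc v)^{n-1}$ converges to $\int\theta\,(\ddc w^G)^n$. Such functions $\theta$ are dense for the uniform norm, and the masses are at most $\gamma^n$.
\end{proof}

The next lemma shows that a pole keeps its mass at all small scales, provided the perturbation keeps the Lelong number.

\begin{lemma}\label{lem:persist}
Let $u$ be p.s.h.\ on $\C^n$, and finite and continuous near the sphere $\partial B(z_0,r)$. Let $0<\nu'<\nu$. There are $\eps_0>0$ and a neighborhood $\mathcal U$ of $u$ such that
$$\mu_\eps(v)\big(B(z_0,r)\big)\ge\nu'^{\,n}$$
for all $0<\eps\le\eps_0$ and all p.s.h.\ $v\in\mathcal U$ with $\nu(v,z_0)\ge\nu$.
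\end{lemma}

\begin{proof}
Take $z_0=0$ and $\kappa=(\nu-\nu')/3$. The constants $C$ below are independent of $v$ and $\eps$. By continuity, there is $\eps_1>0$ such that $u_{e\eps_1}-u_{\eps_1}<\kappa$ on the sphere. Choose $\mathcal U$ so that every $v\in\mathcal U$ satisfies the same inequality, together with $v_{\eps_1}\ge-C$ on the sphere and $v\le C$ on $B(0,2r)$. Since $v_\eps(z)$ is convex in $\log\eps$,
$$v_\eps\ge\kappa\log\eps-C\quad\text{on }\partial B(0,r),\qquad\eps\le\eps_1.$$
If $\nu(v,0)\ge\nu$, then $v\le\nu\log|z|+C$ on $B(0,2r)$. So for small $\eps$ we have $v_\eps\le\nu\log\eps+C$ on $\overline B(0,\eps)$. Put
$$\psi:=\nu'\log\max(|z|,\eps)+2\kappa\log\eps.$$
For $\eps$ below a threshold independent of $v$, we have $\psi<v_\eps$ on $\partial B(0,r)$ and $\psi>v_\eps$ on $\overline B(0,\eps)$. The measure $(\ddc\psi)^n$ has mass $\nu'^{\,n}$ and is carried by $\overline B(0,\eps)$. The comparison principle \cite{BT} on $B(0,r)$ gives
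$$\nu'^{\,n}=\int_{\{v_\eps<\psi\}}(\ddc\psi)^n\le\int_{\{v_\eps<\psi\}}(\ddc v_\eps)^n.\qedhere$$
\end{proof}

We now move the mass. The idea comes from dynamic intersection theory, where the limit of the intersection points of hypersurfaces degenerating to an excess intersection depends on the degeneration \cite[Chapter 11]{Fu}.

\begin{proposition}\label{prop:step}
Let $u$ be a model of type $(\gamma,D)$. Let $a\in\C^n$ and $\kappa>0$, let $\eta\in(0,\frac1{2n})$ be rational, and let $\gamma'\ge\gamma$ be an integer. Every neighborhood of $u$ contains a model $u'$ of type $(\gamma',D')$, with $D'$ as large as we wish, such that
\begin{align}
\|\mu_0(u')-(1-\eta)\mu_0(u)-\eta\gamma^n\delta_a\|&\le\kappa,\label{eq:stepa}\\
\|\mu_\eps(u')-\mu_\eps(u)\|&\le6n\eta\gamma^n\quad\text{for all }0<\eps\le1.\label{eq:stepb}
\end{align}
\end{proposition}

\begin{proof}
Let $F_1,\dots,F_n$ define $u$. We regard them as forms of degree $d=\gamma D$ on $\P^n$, with zero set $Z$.

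\emph{Step 1: a curve through $a$.} The map $[F]:\P^n\setminus Z\to\P^{n-1}$ is dominant. After moving $a$ slightly, we may assume that $a\notin Z$ and that $[F(a)]$ is a regular value. Choose a basis $E_1,\dots,E_n$ of the span of the $F_i$ with $E_1(a)=\dots=E_{n-1}(a)=0$.

The curve $\Gamma=\{E_1=\dots=E_{n-1}=0\}\subset\P^n$ is smooth, including at the points of $Z$, since these are simple zeros. It is connected, being a complete intersection. Hence it is irreducible, of degree $d^{n-1}$, and $E_n$ cuts out the reduced divisor $Z$ on it.

Let $M$ be a large integer such that $s=\eta M$ is an integer. By the Hilbert polynomial of $\Gamma$, the restrictions to $\Gamma$ of the forms of degree $sd$ span a space of dimension $sd^n+O(1)$. So there is a form $H$ of degree $sd$, not identically zero on $\Gamma$, whose restriction vanishes at $a$ to order at least $sd^n-O(1)$. The divisor of $H|_\Gamma$ has degree $sd^n$. Thus all but $O(1)$ of its points, counted with multiplicity, are at $a$.

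\emph{Step 2: the degeneration.} For $t\ne0$, consider the forms of degree $Md$
$$G=\Big(tE_1^M,\ \dots,\ tE_{n-1}^M,\ \ E_1\sum_{i=1}^nF_i^{M-1}+tE_n^{M-s}H\Big),$$
and put $w=\frac1{MD}\log\max|G_i|\in\mathcal L_\gamma$. The zeros of $G$ lie on $\Gamma$, where $G_n=tE_n^{M-s}H$. They therefore form the cycle $M^{n-1}\big((M-s)Z+\operatorname{div}H|_\Gamma\big)$. The measure $\mu_0(w)$ is $(MD)^{-n}$ times the part of this cycle in $\C^n$. Hence
\begin{equation}\label{eq:cycle}
\|\mu_0(w)-(1-\eta)\mu_0(u)-\eta\gamma^n\delta_a\|=O(1/M).
\end{equation}
Each $G_i$ vanishes to order at least $M-s$ on $Z$, so
\begin{equation}\label{eq:poles}
\nu(w,z)\ge(1-\eta)/D\qquad(z\in Z).
\end{equation}
As $t\to0$, the function $w$ tends to $\frac1{MD}\log|E_1\sum F_i^{M-1}|$ almost everywhere. As $M\to\infty$, the latter tends to $u$ at each point where $E_1\ne0$ and $\max|F_i|$ is attained only once, hence almost everywhere. These p.s.h.\ functions are locally uniformly bounded above, so both limits hold in $L^1_{loc}$. Thus $w$ is as close to $u$ as we wish, if we take first $M$ large and then $t$ small.

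\emph{Step 3: all scales.} Fix $r\le\eta$ such that the closed balls $\overline B(z,r)$, $z\in Z$, are disjoint. Apply Lemma \ref{lem:persist} at each $z\in Z$, with $\nu=(1-\eta)/D$ and $\nu'=(1-2\eta)/D$. We get $\eps_0$ and $\mathcal U$, which do not depend on $M$ or $t$. By Lemma \ref{lem:stable}, we can decrease $\eps_0$ so that $\|\mu_\eps(u)-\mu_0(u)\|\le\eta\gamma^n$ for $\eps\le\eps_0$.

Suppose that $w\in\mathcal U$ and $\eps\le\eps_0$. By \eqref{eq:poles}, the measure $\mu_\eps(w)$ gives mass at least $(1-2n\eta)D^{-n}$ to each of the $d^n$ balls. By \eqref{eq:mass}, its total mass is at most $\gamma^n=d^nD^{-n}$. It follows that $\|\mu_\eps(w)-\mu_0(u)\|\le(4n\eta+r)\gamma^n$, and so
$$\|\mu_\eps(w)-\mu_\eps(u)\|\le5n\eta\gamma^n.$$
For $\eps_0\le\eps\le1$, the same inequality holds as soon as $w$ is close enough to $u$. We fix $M$ and $t$ accordingly, with $M$ so large that the error in \eqref{eq:cycle} is less than $\kappa/2$.

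Finally, perturb $G$ to a generic tuple of polynomials of degree at most $\gamma'MD$. This defines a model $u'$ of type $(\gamma',MD)$. By Lemma \ref{lem:stable} and the compactness of $[0,1]$, the quantity $\sup_{0\le\eps\le1}\|\mu_\eps(u')-\mu_\eps(w)\|$ can be made arbitrarily small. This gives \eqref{eq:stepa} and \eqref{eq:stepb}.
\end{proof}

We iterate this construction along a sequence of target points provided by the following elementary lemma.

\begin{lemma}\label{lem:points}
Let $\mathcal K$ be as in Theorem \ref{thm:range}. There are points $a_k\in\C^n$ and a non-decreasing sequence of positive integers $\gamma_k$, with $\gamma_k^n/k\to0$, such that the measures
$$\lambda_k:=\frac1k\sum_{i\le k}\gamma_i^n\delta_{a_i}$$
are locally bounded on $\Omega$ and have cluster set $\mathcal K$ there. If all measures in $\mathcal K$ have mass at most $1$, we can take $\gamma_k=1$.
\end{lemma}

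\begin{proof}
Since $\mathcal K$ is compact, connected and metrizable, it is the cluster set of a sequence $\xi_j\in\mathcal K$ with $\xi_{j+1}-\xi_j\to0$. Choose non-decreasing positive integers $q_j$ and finite lists $W_j$ of points such that $\rho_j:=q_j^n|W_j|^{-1}\sum_{a\in W_j}\delta_a$ satisfies $\rho_j-\xi_j\to0$ on $\Omega$. Any excess mass is placed at points of norm at least $j$. If the masses are at most $1$, we take $q_j=1$.

Form $(a_k)$ from consecutive blocks. The $j$-th block consists of copies of $W_j$, and on it we set $\gamma_k=q_j$. We choose its length $L_j$ so that
$$L_j\ge j\,q_{j+1}^n\,(L_1+\dots+L_{j-1}+|W_{j+1}|).$$
If $k$ is in the block $j+1$, then $\gamma_k^n/k\le1/j$. Moreover $\lambda_k$ is within $2/j$, in total variation, of a convex combination of $\rho_j$ and $\rho_{j+1}$. Hence $\lambda_k-\xi_j\to0$ on $\Omega$.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{thm:range}]
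Take $a_k,\gamma_k,\lambda_k$ from Lemma \ref{lem:points}, and write $V_\eps=V_\eps^n$. For $k>2n$ we construct models $u^k$ of type $(\gamma_k,D_k)$ with $D_k\ge k\gamma_{k+1}^n$, numbers $\eps_k\searrow0$, and nested closed neighborhoods $\mathcal U_k$ of $u^k$ in the complete metric space of p.s.h.\ functions on $\C^n$. The first model is arbitrary, subject to the bound on $D_k$.

Given $u^k$, choose $\eps_k<\min(1/k,\eps_{k-1})$ such that
\begin{equation}\label{eq:epsk}
\|\mu_\eps(u^k)-\mu_0(u^k)\|\le1/k\quad\text{for }\eps\le\eps_k,
\end{equation}
and such that $\nu(u^k,x,\eps_k)<2/D_k$ for $|x|\le k$. The latter is possible because the upper semicontinuous functions $\nu(u^k,\cdot,r)$ decrease to a function bounded by $1/D_k$. Next choose $\mathcal U_k$, of diameter at most $1/k$, such that every $v\in\mathcal U_k$ satisfies:
\begin{enumerate}
\item[(a)] $\nu(v,x,\eps_k)<2/D_k$ for $|x|\le k$;
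\item[(b)] $\mu_\eps(v)-\mu_\eps(u^k)$ and $V_\eps(v)-V_\eps(u^k)$ have total variation at most $1/k$ on $B(0,k)$, for $\eps_k\le\eps\le1$.
\end{enumerate}
Finally, apply Proposition \ref{prop:step} to $u^k$, with $a=a_k$, $\eta=1/k$, $\kappa=2^{-k}$ and $\gamma'=\gamma_{k+1}$. This gives $u^{k+1}$ in the interior of $\mathcal U_k$.

The $u^k$ converge to a p.s.h.\ function $u\in\bigcap_k\mathcal U_k$. By (a), all Lelong numbers of $u$ vanish. By \eqref{eq:stepa}, the numbers $b_k=\|\mu_0(u^{k+1})-\lambda_k\|$ satisfy $kb_k\le(k-1)b_{k-1}+k2^{-k}$, so $b_k\to0$.

Let $\eps_{k+1}\le\eps\le\eps_k$. By \eqref{eq:stepb} and \eqref{eq:epsk},
$$\|\mu_\eps(u^{k+1})-\lambda_{k-1}\|\le6n\gamma_k^n/k+1/k+b_{k-1}\longrightarrow0.$$
By \eqref{eq:lelong} and (a), we have $\eps^2\Delta(u^{k+1})_\eps\le C/D_k$ on $B(0,k)$. So by \eqref{eq:mass}, the mass of $V_\eps(u^{k+1})$ on a fixed compact set is $O(\gamma_{k+1}^n/D_k)=O(1/k)$. Since $u\in\mathcal U_{k+1}$, property (b) transfers both estimates to $u$:
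$$\mu_\eps(u)-\lambda_{k-1}\to0\quad\text{and}\quad V_\eps(u)\to0\qquad(\eps_{k+1}\le\eps\le\eps_k,\ k\to\infty).$$
Thus $\mu_\eps(u)$ is locally bounded on $\Omega$ and has cluster set $\mathcal K$. Theorem \ref{thm:domain}(1) gives the first assertion, and the case $\mathcal K=\{\mu\}$ gives the second.

Now let $\mu$ be a probability measure on $\P^n$. Choose an affine chart $\C^n$ of full $\mu$-measure, and run the construction with $\Omega=\C^n$, $\mathcal K=\{\mu\}$ and $\gamma_k=1$. Each $v\in\mathcal L_1$ defines a positive closed $(1,1)$-current of mass one on $\P^n$, and the maximum of its Lelong numbers is upper semicontinuous in $v$. For $u^k$ this maximum is $1/D_k$. We can therefore also require that it be less than $2/D_k$ on $\mathcal U_k\cap\mathcal L_1$. The current $T$ defined by $u\in\mathcal L_1$ then has zero Lelong numbers on all of $\P^n$.

In every affine chart, $T$ has a potential in $\mathcal L_1$. By \eqref{eq:mass} and Theorem \ref{thm:domain}, the dilations of $T^{\otimes n}$ are relatively compact, and each density current is $\pi^*\mu'$ for a positive measure $\mu'$ of mass at most $1$ in every affine chart. Some chart has full $\mu'$-measure, so $\mu'(\P^n)\le1$. Since $\mu'=\mu$ in the original chart, we get $\mu'=\mu$ on $\P^n$. Hence $T^{\cw n}=\mu$.
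\end{proof}

\end{document}
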